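\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{Thm}{Theorem}
\newtheorem{Lm}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}{Definition}
\newtheorem{Ex}{Example}

\def\E{\mathbb{E}}
\renewcommand\P{\mathbb{P}}
\def\Z{\mathbb{Z}}
\def\N{\mathbb{N}}
\def\R{\mathbb{R}}
\def\T{\mathbb{T}}
\def\eps{\varepsilon}
\def\Sc{S^1}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Leb}{Leb}
\DeclareMathOperator{\osc}{osc}
\newcommand{\Ind}{\mathbf{I}}
\newcommand{\mA}{\mathcal{A}}
\newcommand{\mM}{\mathcal{M}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\title{Synchronization of random piecewise translations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine exactly which interval translation maps of the circle are synchronized by an additive noise whose law dominates a multiple of the Lebesgue measure, such as Gaussian noise of any variance. If the translations have irrational differences, the only exceptions are interval exchanges and maps commuting with a nontrivial rotation. The number of pieces is arbitrary, and no Diophantine condition is needed. In dimensions two and higher, piecewise translations without symmetries never synchronize.
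\end{abstract}

\maketitle

\section{Introduction}

Trajectories of a dynamical system that are driven by the same noise often approach each other. For homeomorphisms of the circle this effect, called synchronization, is well understood. It is contained in Furstenberg's work~\cite{F} for projective maps. Antonov's theorem~\cite{A} (see also~\cite{KN}) says that, under minimality assumptions, only a common invariant measure or a finite symmetry can prevent it. Malicet~\cite{M} proved local exponential contraction for all random walks by circle homeomorphisms with no common invariant measure. For diffeomorphisms the contraction comes from a negative Lyapunov exponent~\cite{Bax}.

Piecewise translations lie outside this theory: they do not respect the cyclic order, and their Lyapunov exponents vanish. In dimension one they are the interval translation maps of Boshernitzan and Kornfeld~\cite{BK}, the non-invertible relatives of interval exchanges; see~\cite{DSS} for recent work on their deterministic dynamics.

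Gorodetski and Kleptsyn~\cite{GK} discovered that such maps can nevertheless synchronize. They considered double rotations, that is, maps with two translation vectors, perturbed by uniformly distributed noise. They found a criterion for synchronization on the circle and proved its absence on tori of higher dimension. Volk~\cite{V} showed that certain random compositions of a rotation and a double rotation have an attractor of zero measure. We know of no synchronization theorem for general interval translation maps.

In this paper we prove an analogue of Antonov's theorem for all interval translation maps of the circle, and for every noise that dominates a multiple of the Lebesgue measure. There are again exactly two obstructions. One generalizes invertibility and the other generalizes symmetry. We also show that the effect is one-dimensional for any number of pieces.

As in~\cite{GK}, we study the difference of two trajectories. In the setting of~\cite{GK} it is a time change of a simple random walk, so its invariant measure is explicit. In general it is a time change of a non-reversible walk on a group of arbitrary rank, in a quasi-periodic environment. The stationary density $g$ of this walk is unknown, and synchronization amounts to $\int g(z)\,dz/\dist(z,0)=\infty$. Thus everything depends on the behavior of $g$ at one point, where the environment may be discontinuous. Moreover, the frequencies may be Liouville, and quasi-periodic walks can then be very irregular~\cite{DFS}.

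The proof has three steps. First, we show that, modulo a finite symmetry, either the compositions have bounded multiplicity or every pair of points that could conceivably be glued can be glued. Here we borrow the notion of a stable pair from the road coloring problem~\cite{CKK}. Second, we prove a Calder\'on--Zygmund estimate for the walk, valid for all frequencies. It rests on the methods of Alexandrov and Krylov--Safonov, which were brought to the lattice by Lawler~\cite{L} and Kuo--Trudinger~\cite{KT}. For equations in divergence form, estimates of this type were obtained by different arguments by Armstrong--Shen~\cite{AS} and, without Diophantine conditions, by Niu--Zhuge~\cite{NZ}. Third, we deduce that convergence of the integral would make $g$ continuous and zero on a dense set.

\section{Main Results}

\subsection{General setting}

Let $A_1,\dots,A_d$ be a partition of $\T^k$ into Borel sets of positive measure, and let $t_1,\dots,t_d\in\T^k$ be distinct. The associated \emph{piecewise translation} is
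$$
f(x)=x+t(x),\qquad t|_{A_i}=t_i .
$$
It is an \emph{interval translation map} if $k=1$ and each $A_i$ is a finite union of arcs of the form $[a,b)$.

Let $\kappa$ be a probability measure on $\T^k$. Throughout the paper we assume that
\begin{equation}\label{eq:noise}
\kappa\ge c\Leb\quad\text{for some } c>0 .
\end{equation}
Equip $\Omega=(\T^k)^{\N}$ with $\P=\kappa^{\N}$, and put
$$
T_u(x)=x+u,\qquad f_u=T_u\circ f,\qquad F_w^n=f_{w_n}\circ\dots\circ f_{w_1}.
$$
The maps $F^n_w$, for all $w\in\Omega$ and $n\ge1$, are called \emph{compositions}.

\begin{Def}
The system \emph{synchronizes} if for all $x,y\in\T^k$, almost surely,
$$
\frac1N\sum_{n=1}^N\dist(F^n_w(x),F^n_w(y))\to0\quad\text{as }N\to\infty .
$$
\end{Def}

This is the notion used in~\cite{GK}. The time average is necessary, because a discontinuity eventually separates any two distinct nearby points.

\subsection{One-dimensional case, synchronization}

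The answer is simplest under an irrationality assumption, which for $d=2$ is the one made in~\cite{GK}.

\begin{Thm}\label{t:main}
Let $f$ be an interval translation map such that $t_i-t_j$ is irrational for all $i\ne j$. The system synchronizes if and only if $f$ is not a bijection and commutes with no nontrivial rotation.
\end{Thm}

For arbitrary parameters both obstructions have to be enlarged.

\begin{Def}
An interval translation map $f$ has \emph{bounded multiplicity} if there is $M$ such that every composition is at most $M$-to-one. An \emph{invariant pattern} is a nonempty finite set $E\subset\Sc\setminus\{0\}$ such that $f(x+E)\subset f(x)+E$ for all $x$.
\end{Def}

\begin{Thm}\label{t:crit}
For any interval translation map $f$, the system synchronizes if and only if $f$ has unbounded multiplicity and no invariant pattern.
\end{Thm}

In particular, synchronization does not depend on the choice of $\kappa$ subject to~\eqref{eq:noise}. The martingale argument used in~\cite{GK} gives a statement without time averages.

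\begin{Cor}\label{c:meas}
If the conditions of Theorem~\ref{t:crit} hold, then $(f_{w_1}\circ\dots\circ f_{w_n})_*\Leb$ almost surely converges to a Dirac measure, and $\iint\dist(F^n_w(x),F^n_w(y))\,dx\,dy\to0$ in probability.
\end{Cor}

\subsection{One-dimensional case, no synchronization}

The obstructions are rigid.

\begin{Thm}\label{t:rigid}
Let $f$ be an interval translation map.
\begin{enumerate}
\item[(a)] If $f$ has bounded multiplicity, then $f(x)=f(y)$ implies that $x-y$ is rational.
\item[(b)] If $f$ has unbounded multiplicity, then for some $m\ge1$ it descends under $x\mapsto mx$ to an interval translation map, and the quotient system synchronizes.
\end{enumerate}
\end{Thm}

\begin{Ex}
Reduce $x\in[0,1)$ modulo $1/2$ and then apply an interval exchange of $[0,1/2)$. This map is injective on every half-open half-circle, so all compositions are at most two-to-one. Thus bounded multiplicity does not imply invertibility.
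\end{Ex}

\begin{Ex}
Condition~\eqref{eq:noise} cannot be replaced by absolute continuity. Take an irrational $\alpha\in(0,1/4)$, and let $f$ send $x\in[-1/2,1/2)$ to its residue modulo $\alpha$ in $[0,\alpha)$. Noise supported in $[-1/4,1/4]$ preserves differences modulo $\alpha$, so it does not synchronize $f$. By Theorem~\ref{t:main}, Gaussian noise of arbitrarily small variance does.
\end{Ex}

\subsection{Higher-dimensional case}

Let $\Sigma$ be the set of $z$ such that $T_z$ preserves, up to a null set, the union of some nonempty proper subfamily of $A_1,\dots,A_d$. Following~\cite{GK}, we define the \emph{displacement function}
$$
\varphi(z)=\Leb\{x: t(x+z)\ne t(x)\}.
$$

\begin{Thm}\label{t:high}
Let $d\ge2$ and $\Sigma=\{0\}$. Assume that $k\ge2$, or that $k=1$ and $1/\varphi\in L^q$ for some $q>1$. Then for Lebesgue-almost all $x,y$, almost surely,
$$
\lim_{\delta\to0}\ \limsup_{N\to\infty}\frac1N\#\{n\le N:\dist(F^n_w(x),F^n_w(y))<\delta\}=0 .
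$$
\end{Thm}

Some assumption on $\Sigma$ is needed, since a product of synchronizing systems on the circle synchronizes.

\section{Proofs}

The letters $c,C$ denote positive constants that may change from line to line. We write $\|z\|=\dist(z,0)$ and $\tau_\gamma u(z)=u(z+\gamma)$. All functions are Borel.

\subsection{The difference chain}

Let $\Gamma_n$ be the set of sums of $n$ differences $t_i-t_j$, and let $\Gamma=\bigcup_n\Gamma_n$. The cardinality $\#\Gamma_n$ grows polynomially, and $F^n_w$ is at most $\#\Gamma_n$-to-one. Fix a splitting $\Gamma=\Z^r\oplus\Phi$ with $\Phi$ finite, and let $e_1,\dots,e_r$ be the basis of $\Z^r$. Write $[\gamma]$ for the $\Z^r$-component of $\gamma$, and $|\gamma|$ for the Euclidean norm of $[\gamma]$. Distances in $\Gamma$ refer to $|\cdot|$.

By~\eqref{eq:noise} we can write $\kappa=a\Leb+(1-a)\kappa'$ with $0<a<1$ and $\kappa'\ge a\Leb$. Mark each step independently with probability $a$. Use $\Leb$ at the marked steps and $\kappa'$ at the others. Cutting after each marked step divides time into \emph{blocks} of geometrically distributed lengths $\ell_j$. The compositions $G_j$ over the blocks are i.i.d., and each ends with an independent uniform translation.

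Let $Z_j$ be the difference of two trajectories after $j$ blocks. For $j\ge1$, the position of the first trajectory at that moment is uniform, conditionally on all the preceding noise except the last translation. Hence $(Z_j)_{j\ge1}$ is a Markov chain, the \emph{difference chain}. It jumps from $z$ to $z+\gamma$, $\gamma\in\Gamma$, with probability
$$
P_\gamma(z)=\E\Leb\{x:G_1(x+z)-G_1(x)=z+\gamma\}.
$$
The state $0$ is absorbing. Write $G_1(x)=x+G_1(0)+\sigma(x)$ with $\sigma(x)\in\Gamma$. The jump is $\sigma(x+z)-\sigma(x)$, so integration in $x$ gives
\begin{equation}\label{eq:bal}
\sum_\gamma P_\gamma(z)[\gamma]=0 .
\end{equation}
Since $(F^i_w)_*\Leb\le\#\Gamma_i\cdot\Leb$, we have for every $w$
\begin{equation}\label{eq:cut}
\Leb\{x: F^i_w(x+z)-F^i_w(x)\ne z\text{ for some } i\le n\}\le n\,\#\Gamma_n\,\varphi(z).
\end{equation}
Averaging over the block length gives
\begin{equation}\label{eq:tail}
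P_\gamma(z)\le Ce^{-c|\gamma|}\varphi(z)\qquad(\gamma\ne0).
\end{equation}

Call $z'$ a \emph{descendant} of $z$, and write $z\to z'$, if some composition $F$ satisfies $F(x+z)-F(x)=z'$ on a set of positive measure. The quantity $\Leb\{x:F^n_w(x+z)-F^n_w(x)=z+\gamma\}$ is continuous in $(w,z)$, because translation is continuous in $L^1$. Also, the noise in a block of any given length has full support. Therefore the functions $P_\gamma$ and $\varphi$ are continuous, and
$$
z\to z+\gamma\iff P_\gamma(z)>0 .
$$
Inserting a suitable translation between two compositions shows that $\to$ is transitive. It is also preserved by $z\mapsto-z$. Following three points $x$, $x+z_1$, $x+z_2$ gives two more rules:
\begin{itemize}
\item every descendant of $z_1-z_2$ equals $z_1'-z_2'$ for some $z_1\to z_1'$, $z_2\to z_2'$;
\item if $z_1\to z_1'$, then $z_1-z_2\to z_1'-z_2'$ for some $z_2\to z_2'$.
\end{itemize}

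Let $h(\gamma)$ be the probability that the difference chain started at $\gamma\in\Gamma$ reaches $0$.

\begin{Lm}\label{l:sum}
If $\sum_\gamma h(\gamma)<\infty$, then the densities of the difference chain started from $\Leb$ converge uniformly to a stationary density. For an interval translation map, $\sum_\gamma h(\gamma)<\infty$ is equivalent to bounded multiplicity, and it implies the conclusion of Theorem~\ref{t:rigid}(a).
\end{Lm}

\begin{proof}
Let $W_n$ be the density of $(G_1\circ\dots\circ G_n)_*\Leb$, that is, the number of preimages. Since $\E(G_j)_*\Leb=\Leb$, this is a martingale with values in $L^2(\T^k)$. Now $\|W_n\|_2^2$ is the mean cardinality of the fiber through a uniform point, so $\E\|W_n\|_2^2$ increases to $\sum h(\gamma)$. In particular, bounded multiplicity makes this sum finite.

Suppose the sum is finite. Then $W_n\to W$ in mean square. The density of the chain at time $n$ is $\E\int W_n(x)W_n(x+z)\,dx$. It converges uniformly to the continuous function $\rho(z)=\E\int W(x)W(x+z)\,dx$, which therefore satisfies $\rho(z)=\sum_\gamma P_{-\gamma}(z+\gamma)\rho(z+\gamma)$ everywhere. At $z=0$, since $P_0(0)=1$, this gives $\rho(\gamma)=0$ whenever $0\ne\gamma\to0$. Hence almost surely the set $X=\{W>0\}$ has positive measure, and $X\cap(X+\gamma)$ is null for all such $\gamma$.

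Let $f$ be an interval translation map and $S$ a fiber of a composition. Small right shifts of $S$ are also glued, so $s-s'\to0$ for $s,s'\in S$. The sets $X+s$, $s\in S$, are thus disjoint modulo null sets, and $\#S\le1/\Leb(X)$. This proves bounded multiplicity. Let $M$ be the largest cardinality of a fiber. Then $W\le M$ and $\int W=1$, so $\Leb(X)\ge1/M$. Consequently
\begin{equation}\label{eq:tile}
\sum_{s\in S}\Ind_{X+s}=1\quad\text{a.e., whenever }\#S=M .
\end{equation}

Suppose that $f$ glues two points with irrational difference $v$. If $S$ is a fiber of $F$ of size $M$, then $f^{-1}(S-u)$ is a fiber of $F\circ f_u$. Its mean size over $u$ is $M$, so its size is $M$ for almost every $u$. For an arc of values of $u$ it contains two points differing by $v$. So we may assume $v\in S-S$ in~\eqref{eq:tile}.

We finish with the dilation argument for tilings (see~\cite{GGRT}). Let $\mu=\sum_{s\in S}\delta_s$ and let $p>M$ be prime. Modulo $p$,
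$$
\sum_{s\in S}\Ind_{X+ps}\equiv\mu^{*p}*\Ind_X=M^{p-1}\equiv1 .
$$
The left side has integral $1$, so it equals $1$ a.e. By iteration, $X\cap(X+nv)$ is null for all positive $n\equiv1\pmod{M!}$. This is impossible, as these $nv$ accumulate at $0$.
\end{proof}

Until the end of Section~\ref{s:circle} we assume:
\begin{itemize}
\item[(S)] $\Gamma$ is dense, and every nonzero $z\in\Sigma$ has a descendant outside $\Sigma$.
\end{itemize}
Then $r\ge1$. Also $\varphi(z)>0$ for $z\ne0$, since a zero of $\varphi$ lies in $\Sigma$ and is its own only descendant. Define the \emph{accelerated chain} $(Y_n)$ by the jump probabilities
$$
p_\gamma(z)=\frac{P_\gamma(z)}{C_0\varphi(z)}\quad(\gamma\ne0),\qquad p_0(z)=1-\sum_{\gamma\ne0}p_\gamma(z),
$$
where $C_0$ is so large that $p_0\ge1/2$. At $z=0$, use the jump law of some fixed nonzero point. Put $Lu=\sum_\gamma p_\gamma(\tau_\gamma u-u)$. The transition operator of the difference chain is then $I+C_0\varphi L$.

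\begin{Lm}\label{l:ell}
The functions $p_\gamma$ are continuous off $0$, with $p_\gamma\le Ce^{-c|\gamma|}$ and $\sum p_\gamma[\gamma]=0$. There is $c>0$ such that $\{\gamma:p_\gamma(z)\ge c\}$ generates $\Gamma$ for every $z$.
\end{Lm}

\begin{proof}
The first sentence follows from~\eqref{eq:bal} and~\eqref{eq:tail}. If $z\notin\Sigma$, the graph joining $i$ and $j$ when $\Leb(A_i\cap(A_j-z))>0$ is connected, so the possible jumps from $z$ generate $\Gamma$. By (S) and transitivity, the same holds for every $z\ne0$. By compactness it holds uniformly outside any neighborhood of $0$.

For small $z\neq0$, some nonzero $\beta\in\Gamma_1$ satisfies $t(x+z)-t(x)=\beta$ on a set of measure at least $\varphi(z)/d^2$. A block may consist of an unmarked step followed by a fresh block, so
$$
P_{\beta+\gamma}(z)\ge a(1-a)d^{-2}\varphi(z)P_\gamma(z+\beta),\qquad P_\beta(z)\ge ad^{-2}\varphi(z).
$$
As $z+\beta$ is bounded away from $0$, the claim follows.
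\end{proof}

Thus the displacement of $Y_n$ in $\Z^r$ is a martingale whose steps have exponential tails and uniformly positive definite covariance. Moreover, for each $z$ and each unit vector $e$, some $\gamma$ satisfies $p_\gamma(z)\ge c$, $\langle[\gamma],e\rangle\ge c$ and $|\gamma|\le C$. Such a jump towards a sufficiently distant target decreases the squared distance to it by at least $1$. We obtain the \emph{steering property}: there is $R_0$ such that the chain can get within distance $R_0$ of any point of its $\Gamma$-coset.

\subsection{Gluing pairs of points}

\begin{Prop}\label{p:alt}
Either $\sum_\gamma h(\gamma)<\infty$, or
\begin{itemize}
\item[(G)] $\gamma\to0$ for every $\gamma\in\Gamma$.
\end{itemize}
\end{Prop}

\begin{proof}
Let $H$ consist of those $\gamma\in\Gamma$ all of whose descendants $\gamma'$ satisfy $\gamma'\to0$. It contains $0$ and is closed under taking descendants. It is a subgroup. Indeed, if $\gamma_1,\gamma_2\in H$, then a descendant of $\gamma_1-\gamma_2$ has the form $\gamma_1'-\gamma_2'$, and $\gamma_1'\to0$ yields $\gamma_1'-\gamma_2'\to-\gamma_2''\to0$. If $H$ contains some $\gamma\ne0$, it contains all possible jumps from $\gamma$. Then $H=\Gamma$ by Lemma~\ref{l:ell}, and (G) holds.

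Suppose that $H=\{0\}$. Then every $\gamma\ne0$ has a descendant in $D=\{\gamma\in\Gamma:\gamma\not\to0\}$, and neither chain can leave $D$. We claim that, for some $n$, the accelerated chain hits $D$ within $n$ steps with probability at least $1/n$, from every point of $\Gamma$.

Call $U\subset\Gamma$ a \emph{$z$-class} if it is $R_0$-dense in $\Gamma$, and if $\gamma\in U$, $P_\beta(z+\gamma)>0$ imply $\gamma+\beta\in U$. Let $\nu(z)$ be the largest number of disjoint $z$-classes. It is bounded by the cardinality of a ball of radius $R_0$, and it is $\Gamma$-invariant. If $z_n$ converges to $z$, a pointwise limit of $z_n$-classes is a $z$-class, so $\nu$ is upper semicontinuous. Every $\Gamma$-orbit is dense, so $\nu$ is constant. Choose disjoint $0$-classes $U_1,\dots,U_\nu$. Each $U_i\cap D$ is nonempty, hence is a $0$-class by steering. We may therefore assume $U_i\subset D$.

Suppose that the claim fails for each $n$, at a point $\gamma_n$. Pass to a subsequence along which $\gamma_n$ converges to some $z\in\T^k$, the sets $U_i-\gamma_n$ converge to disjoint $z$-classes $U_i'$, and all the numbers $p_\beta(\gamma_n+\gamma)$ converge. The limits define a chain on $\Gamma$ that has the steering property and allows every nonzero jump $\beta$ with $P_\beta(z+\gamma)>0$. The set it can reach from $0$ is thus a $z$-class. Since $\nu(z)=\nu$, this set meets some $U_i'$. Hence, for large $n$ in the subsequence, a path of fixed length leads from $\gamma_n$ to $D$ with probability bounded below. This contradiction proves the claim.

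Both chains have the same probability of hitting $0$. To hit $0$ from $\gamma$, the accelerated chain must either avoid $D$ for $\eps|\gamma|$ steps or travel the distance $|\gamma|$ in that time. For small $\eps$, both events have probability at most $Ce^{-c|\gamma|}$. So $h$ is summable.
\end{proof}

Until the end of Section~\ref{s:circle} we also assume (G).

\begin{Lm}\label{l:common}
For every finite $\Lambda\subset\Gamma$ there is $c_\Lambda>0$ with the following property. For every $z$ there is a point to which the accelerated chain jumps from each point of $z+\Lambda$ with probability at least $c_\Lambda$.
\end{Lm}

\begin{proof}
Gluing one pair at a time, we find a composition that is constant on $x+\Lambda$ for a set of $x$ of positive measure. By continuity in the noise, there are $n$ and $c$ such that, for uniform $x$ and any $z$, with probability at least $c$ we have $\ell_1=n$ and $G_1$ is constant on $x+z+\Lambda$. On this event $G_1(x+z+\gamma)-G_1(x)$ does not depend on $\gamma\in\Lambda$, and it takes at most $\#\Gamma_n$ values. The most likely value works for the difference chain. It also works for the accelerated chain, because $p_0\ge1/2$ and $p_\beta\ge P_\beta/C_0$ for $\beta\ne0$.
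\end{proof}

\subsection{Ergodicity of the accelerated chain}

The next three lemmas adapt the Alexandrov and Krylov--Safonov arguments (compare~\cite{L,KT}). We give proofs because our chain has unbounded jumps and need not be irreducible.

Identify a coset $z+\Gamma$ with $\Gamma$; no constant will depend on $z$. A \emph{cube} is the preimage in $\Gamma$ of a half-open cube in $\R^r$, and $KQ$ is the concentric dilate of $Q$. By Doob's inequality,
\begin{equation}\label{eq:doob}
\P\bigl(|Y_n-Y_0|<R/4\text{ for all }n\le cR^2\bigr)\ge1/2 .
\end{equation}

\begin{Lm}\label{l:abp}
Let $Q$ be a cube of sufficiently large side $R$, with exit time $\zeta$. For every $\psi\ge0$ and every starting point,
$$
\E\sum_{n<\zeta}\psi(Y_n)\le CR\Bigl(\sum_Q\psi^r\Bigr)^{1/r}.
$$
\end{Lm}

\begin{proof}
Let $u$ be the left side as a function of the starting point. It is finite by steering, vanishes outside $Q$, and satisfies $Lu=-\psi$ in $Q$. Assume $m=\max u>0$. For $\xi\in\R^r$ with $|\xi|\le cm/R$, the maximum of $u(y)-\langle\xi,[y]\rangle$ over the $R$-neighborhood of $Q$ is attained at some $y\in Q$. The quantity
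$$
u(y)-u(y+\gamma)+\langle\xi,[\gamma]\rangle
$$
has mean $\psi(y)$ under the jump law at $y$. It is nonnegative for $|\gamma|\le R$ and at least $-Cm|\gamma|$ otherwise. So on the generating set of Lemma~\ref{l:ell} it lies between $0$ and $C(\psi(y)+me^{-cR})$. Hence the vectors $\xi$ corresponding to a given $y$ form a set of diameter at most $C(\psi(y)+me^{-cR})$. Comparing volumes,
$$
(m/R)^r\le C\sum_Q\psi^r+CR^rm^re^{-cR}.
$$
For large $R$ the last term is absorbed by the left side.
\end{proof}

\begin{Lm}\label{l:hit}
There are $c>0$ and powers of two $K,R_1$ with the following property. Divide a cube $Q$ of side $2^jR_1$ into \emph{cells} of side $R_1$, and let $U$ be a union of at least half of them. From any point of $Q$, the chain hits $U$ before leaving $KQ$ with probability at least $c$.
\end{Lm}

\begin{proof}
Take $K\ge4\sqrt r$. Let $Q'$ be a cube with side $R\ge R_1$ and center $y_0$, and put $b(y)=\exp(-\alpha|[y]-y_0|^2/R^2)$. On $KQ'\setminus\frac12Q'$, Taylor's formula gives
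$$
Lb\ge R^{-2}(c\alpha^2-C\alpha)\,b-C_\alpha R^{-3}\ge0,
$$
provided that first $\alpha$ and then $R_1$ are chosen large. By optional stopping, from $3Q'$ the chain hits $\frac12Q'$ before leaving $KQ'$ with probability at least $e^{-9\alpha r/4}-e^{-4\alpha r}$.

Next, let $U'\subset Q'$ have density at least $1-\eta$. By Lemma~\ref{l:abp}, the expected time spent in $Q'\setminus U'$ before leaving $Q'$ is at most $C\eta^{1/r}R^2$. Fix $\eta$ small. Then, by~\eqref{eq:doob} and Markov's inequality, from $\frac12Q'$ the chain hits $U'$ before leaving $Q'$ with probability at least $1/4$.

Let $u$ be the probability in the statement. Every dyadic subcube $Q'$ of $Q$ satisfies $KQ'\subset KQ$. So there is $c_1\in(0,1)$ such that, if $Q'$ has side at least $R_1$ and $u\ge s$ on a $(1-\eta)$-fraction of $Q'$, then $u\ge c_1s$ on $3Q'$.

Let $U_i$ be the union of the cells on which $u\ge c_1^i$, so that $U_0\supset U$. If $U_i$ has density at least $1-\eta$ in $Q$, then $u\ge c_1^{i+1}$ on $Q$. Otherwise, cover $U_i$ by the maximal dyadic subcubes in which its density is at least $1-\eta$. Their parents lie in $U_{i+1}$, and $U_i$ has density less than $1-\eta$ in each parent. Hence $\#U_i\le(1-\eta)\#U_{i+1}$. This can happen only a bounded number of times.
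\end{proof}

Put $\mA_N=\frac1N\sum_{j<N}(I+L)^j$.

\begin{Lm}\label{l:osc}
For every $\delta>0$ there is $\eps\in(0,1)$ such that, for all large $N$,
$$
|\mA_N\psi(z+\gamma)-\mA_N\psi(z)|\le\delta\sup|\psi|\quad\text{for all }\psi,\ z\text{ and }|\gamma|\le\eps\sqrt N .
$$
\end{Lm}

\begin{proof}
Let $|\psi|\le1$ and $u=\mA_N\psi$. Then $|u|\le1$ and $|Lu|\le2/N$. Let $Q$ have side $R=2^jR_1$, and let $m_-$ and $m_+$ be the extreme values of $u$ on $2KQ$. Lemma~\ref{l:common} assigns a common target to each cell of $Q$. Replacing $u$ by $-u$ if needed, we may assume that $u\ge(m_-+m_+)/2$ at the targets of at least half of the cells. Let $U$ be the union of these cells.

Start the chain in $Q$. Stop it one step after it hits $U$, or when it leaves $KQ$, whichever comes first. By Lemma~\ref{l:abp} the expected duration is at most $CR^2$, so the final point lies outside $2KQ$ with probability at most $CR^2e^{-cR}$. By Lemmas~\ref{l:hit} and~\ref{l:common}, it is the target of a cell of $U$ with probability at least $c$. Optional stopping bounds $u$ from below on $Q$ and gives
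$$
\osc_Qu\le(1-c)\osc_{2KQ}u+CR^2(N^{-1}+e^{-cR}).
$$
Choose $n$ with $2(1-c)^n<\delta/2$. Iterate this inequality $n$ times, starting from a cube centered at $z$ with side in $(2\eps\sqrt N,4\eps\sqrt N]$. The errors sum to at most $C_n\eps^2+o(1)$ as $N\to\infty$.
\end{proof}

In particular, for bounded $\psi$ the function $\limsup_N\mA_N\psi$ is $\Gamma$-invariant. Hence
\begin{equation}\label{eq:const}
\limsup_N\mA_N\psi\ \text{ is constant Lebesgue-almost everywhere.}
\end{equation}

\begin{Lm}\label{l:erg}
The accelerated chain has a unique stationary probability measure. It has a density $g$, and $\int|\psi|g\le C\|\psi\|_r$ for all $\psi$. If $\psi$ is bounded and continuous off $0$, then $\mA_N\psi\to\int\psi g$ uniformly.
\end{Lm}

\begin{proof}
Cut the trajectory at the successive exits from cubes of side $\sqrt N$ centered at the current position. By~\eqref{eq:doob}, the expected number of pieces begun before time $N$ is bounded. Large cubes equidistribute in $\T^k$, uniformly in their position, because $\Gamma$ is dense. So Lemma~\ref{l:abp} gives $\limsup_N\sup_z\mA_N\psi(z)\le C\|\psi\|_r$ for continuous $\psi\ge0$.

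Every weak limit of measures $\psi\mapsto\mA_N\psi(z_N)$ therefore has a density satisfying the stated bound. It does not charge $0$, so it is stationary. By the ergodic theorem, the integral of $\psi$ against any absolutely continuous stationary probability equals the constant in~\eqref{eq:const}. Thus all these limits coincide. This proves the uniform convergence, which implies uniqueness.
\end{proof}

\subsection{A Calder\'on--Zygmund estimate}

Define the second order differences
$$
D_\gamma=\tau_\gamma-I-\sum_{i=1}^r[\gamma]_i(\tau_{e_i}-I).
$$
By Lemma~\ref{l:ell}, $L=\sum_\gamma p_\gamma D_\gamma$. Small denominators prevent us from estimating a solution of $Lu=\psi$, but they do not affect its second differences.

\begin{Prop}\label{p:cz}
Let $1<q<\infty$. For every bounded $\psi$ there are bounded functions $u_n$ such that $Lu_n\to\psi-\int\psi g$ in $L^q$ and
$$
\|D_\gamma u_n\|_q\le C_q(1+|\gamma|)^2\|\psi\|_q\quad\text{for all }n,\gamma .
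$$
Moreover, $|\int\psi g|\le C_q\|\psi\|_q$.
\end{Prop}

\begin{proof}
For a large integer $R$, to be chosen last, put
$$
\mM\psi=\sup_\beta e^{-|\beta|/R}|\tau_\beta\psi|,\qquad\tn\psi=\|\mM\psi\|_q .
$$
For fixed $R$ this norm is equivalent to $\|\psi\|_q$. We will construct a constant $c_\psi$ and a bounded $u$ such that
\begin{equation}\label{eq:half}
\tn{\psi-c_\psi-Lu}\le\tfrac12\tn\psi,\qquad|c_\psi|+\sup_\gamma\frac{\|D_\gamma u\|_q}{(1+|\gamma|)^2}\le C_R\tn\psi,
\end{equation}
simultaneously for the exponents $q$ and $r+1$. We then repeat the construction for the remainder and sum the resulting series. The remainders tend to $0$ in $L^{r+1}$, so by Lemma~\ref{l:erg} the constants sum to $\int\psi g$. Thus~\eqref{eq:half} implies the proposition. Below, $q$ denotes either exponent, and constants are independent of $R$.

\emph{Step 1: reduction to a slowly varying function.} Let $N=R^2$, and put
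$$
\psi_1=\mA_N\psi,\qquad u'=-\frac1N\sum_{j<N}\sum_{i<j}(I+L)^i\psi .
$$
Then $\psi=\psi_1+Lu'$. The steps are centered and have exponential tails, so $\E e^{2|Y_j-Y_0|/R}\le C$ for $j\le N$. Hence $|\psi_1|\le C\mM\psi$ and $|u'|\le CN\mM\psi$.

Take $\delta$ and $\eps$ as in Lemma~\ref{l:osc}. For $|\gamma|\le\eps R$, the kernels of $\mA_N$ at $z$ and at $z+\gamma$ differ by at most $\delta$ in $\ell^1$. The Cauchy--Schwarz inequality and the exponential moment give $|\tau_\gamma\psi_1-\psi_1|\le C\sqrt\delta\,\mM\psi$. Let $B$ be the average of $\tau_\gamma$ over $|\gamma|\le\eps R$. Fix $\delta$, and with it $\eps$, so that
\begin{equation}\label{eq:e1}
\tn{\psi_1-B\psi_1}\le\tfrac18\tn\psi .
\end{equation}

We will need two bounds on $B$:
\begin{equation}\label{eq:B}
\tn{Bv}\le C_\eps\|v\|_q,\qquad\tn{(\tau_\beta-I)Bv}\le C_\eps R^{-1+1/q}|\beta|e^{|\beta|/R}\|v\|_q .
\end{equation}
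Jensen's inequality gives $(\mM Bv)^q\le C_\eps R^{-r}\sum_\gamma e^{-|\gamma|/R}|\tau_\gamma v|^q$, and integration proves the first bound. The kernel of $(\tau_{e_i}-I)B$ is at most $C_\eps R^{-r}$ in absolute value and is supported on $O(R^{r-1})$ points. So H\"older's inequality gains a factor $R^{1-q}$ in the same estimate. Telescoping gives the second bound for all $\beta$.

\emph{Step 2: the averaged equation.} Put $\bar p_\gamma=\int p_\gamma g$ and $\bar L=\sum\bar p_\gamma D_\gamma$. A nontrivial $\Phi$-invariant character of $\T^k$ restricts to $\Gamma$ as $e^{2\pi i\langle\theta,[\gamma]\rangle}$, where $\theta\in\T^r$ is nonzero because $\Gamma$ is dense. The operator $\bar L$ multiplies this character by
$$
\varsigma(\theta)=\sum_\gamma\bar p_\gamma\bigl(e^{2\pi i\langle\theta,[\gamma]\rangle}-1\bigr).
$$
By Lemma~\ref{l:ell}, $\varsigma$ is smooth, vanishes to second order at $0$, and satisfies $\operatorname{Re}\varsigma(\theta)\le-c\|\theta\|^2$. So the symbol $\mathfrak m$ of $(\tau_{e_i}-I)(\tau_{e_j}-I)\bar L^{-1}$ obeys $|\partial^\alpha\mathfrak m(\theta)|\le C_\alpha\|\theta\|^{-|\alpha|}$.

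By Mikhlin's theorem, a smooth symbol with these bounds defines an operator on $\ell^q(\Z^r)$ whose norm is bounded in terms of $q$, $r$ and the $C_\alpha$. By transference~\cite{CW}, the same bound holds on $L^q$ for any measure-preserving $\Z^r$-action. We apply this to smooth truncations of $\mathfrak m$ near $0$. On $\Phi$-invariant functions, $D_\gamma$ is a combination of translates of the operators $(\tau_{e_i}-I)(\tau_{e_j}-I)$ with total weight $O(|\gamma|^2)$. Thus every $\Phi$-invariant trigonometric polynomial $\Psi$ of mean zero satisfies
\begin{equation}\label{eq:mikh}
\|D_\gamma\bar L^{-1}\Psi\|_q\le C(1+|\gamma|)^2\|\Psi\|_q .
\end{equation}

Let $c_\psi=\int\psi_1$. The operator $B$ includes averaging over $\Phi$. Approximating the $\Phi$-average of $\psi_1-c_\psi$, we find such a polynomial with
\begin{equation}\label{eq:e2}
\|\Psi\|_q\le C\tn\psi,\qquad\tn{B\psi_1-c_\psi-B\Psi}\le\tfrac18\tn\psi .
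\end{equation}
Put $\bar u=B\bar L^{-1}\Psi$ and $V_\gamma=D_\gamma\bar u=BD_\gamma\bar L^{-1}\Psi$. Then $\sum\bar p_\gamma V_\gamma=B\Psi$.

\emph{Step 3: correctors.} Let $\eta>0$. There are bounded functions $\chi_\gamma$, independent of $R$ and $\psi$ and zero for all but finitely many $\gamma$, such that
$$
\sum_\gamma(1+|\gamma|)^2\sup|p_\gamma+L\chi_\gamma-\bar p_\gamma|\le\eta .
$$
Indeed, the tail of the sum is small with $\chi_\gamma=0$. For the other terms, write $\mA_np_\gamma=p_\gamma+L\chi_\gamma$ as in Step~1, and take $n$ large by Lemma~\ref{l:erg}. For $u''=\bar u+\sum\chi_\gamma V_\gamma$ we have
$$
Lu''-B\Psi=\sum_\gamma(p_\gamma+L\chi_\gamma-\bar p_\gamma)V_\gamma+\sum_{\gamma,\beta}p_\beta\,(\tau_\beta\chi_\gamma)\,(\tau_\beta-I)V_\gamma .
$$
By~\eqref{eq:B} and~\eqref{eq:mikh},
$$
\tn{Lu''-B\Psi}\le\bigl(C_\eps\eta+C_{\eps,\eta}R^{-1+1/q}\bigr)\tn\psi .
$$
Choose $\eta$ and then $R$ to make the factor at most $1/4$. With~\eqref{eq:e1} and~\eqref{eq:e2}, this proves the first part of~\eqref{eq:half} for $u=u'+u''$. The second part follows from~\eqref{eq:mikh}, since $\|u-\bar u\|_q\le C_R\tn\psi$ and $D_\gamma$ has norm $O(1+|\gamma|)$ on $L^q$.
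\end{proof}

\subsection{The stationary density near zero}\label{s:circle}

\begin{Prop}\label{p:div}
If $f$ is an interval translation map satisfying {\rm(S)} and {\rm(G)}, then $\delta_0$ is the only stationary probability measure of the difference chain.
\end{Prop}

\begin{proof}
Suppose that $\lambda\ne\delta_0$ is stationary. Then $\varphi\lambda$ is nonzero and stationary for the accelerated chain, so it is a multiple of $g\,dz$. The function $\varphi$ is Lipschitz, positive off $0$, and proportional to $\|z\|$ near $0$. Therefore
\begin{equation}\label{eq:fin}
\int\frac{g(z)}{\|z\|}\,dz<\infty .
\end{equation}
We will show that this forces $g$ to be continuous.

A block of length $n$ acts as a translation on each of at most $Cn\,\#\Gamma_n$ arcs. For arcs $J,J'$, the second derivative of $z\mapsto\Leb(J\cap(J'-z))$ is a measure of total variation at most $4$. Hence $\mu_\gamma=|P_\gamma''|$ has mass at most $Ce^{-c|\gamma|}$. Let $\gamma\ne0$, so that $P_\gamma(0)=0$. For $0<z<1/2$ we have $zP_\gamma'(z)-P_\gamma(z)=\int_{(0,z)}y\,P_\gamma''(dy)$ almost everywhere, and similarly for $z<0$. Since $\|z\|/\varphi(z)$ is Lipschitz, $p_\gamma$ is locally Lipschitz off $0$, with
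\begin{equation}\label{eq:der}
|p_\gamma'(z)|\le Ce^{-c|\gamma|}+\frac C{\|z\|^2}\int_{\|y\|\le\|z\|}\|y\|\,d\mu_\gamma(y).
\end{equation}

Let $s$ run over the numbers $2^{-j}$, $j\ge4$. Let $K_s$ be the uniform probability density on $[-s,s]$, and write $v_s=v*K_s$. With the finite measure $\mu=\sum_{\gamma\ne0}(1+|\gamma|)^2\mu_\gamma$, put
$$
\omega(s)=s^{1/2}\Bigl(1+\int\frac{\|y\|\,d\mu(y)}{\max(s,\|y\|)^{3/2}}\Bigr),\qquad b(s)=\frac1s\int_{\|z\|\le3s}g .
$$
Summing two geometric series for each $y$ shows that $\sum_s\omega(s)<\infty$. By~\eqref{eq:fin}, $\sum_sb(s)<\infty$.

Consider the commutator
$$
p_\gamma(z)g_s(z)-(p_\gamma g)_s(z)=\int\bigl(p_\gamma(z)-p_\gamma(z')\bigr)g(z')K_s(z-z')\,dz'.
$$
For $\|z\|\le2s$ it is bounded by $Ce^{-c|\gamma|}b(s)$. For $\|z\|>2s$, by~\eqref{eq:der}, it is bounded by
$$
Cs\|g_s\|_\infty\Bigl(e^{-c|\gamma|}+\|z\|^{-2}\int_{\|y\|\le2\|z\|}\|y\|\,d\mu_\gamma(y)\Bigr).
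$$
Minkowski's inequality now gives
\begin{equation}\label{eq:comm}
\sum_{\gamma\ne0}(1+|\gamma|)^2\|p_\gamma g_s-(p_\gamma g)_s\|_2\le Cs^{1/2}\bigl(\omega(s)\|g_s\|_\infty+b(s)\bigr).
\end{equation}

For bounded $u$, stationarity gives $\sum_\gamma\int(D_\gamma u)(p_\gamma g)_s=\int L(u*K_s)\,g=0$. Take a bounded $\psi$, and let $u_n$ be given by Proposition~\ref{p:cz} with $q=2$. Then
$$
\int\psi\,(g_s-g)=\lim_n\int(Lu_n)g_s=\lim_n\sum_{\gamma\ne0}\int(D_\gamma u_n)\bigl(p_\gamma g_s-(p_\gamma g)_s\bigr).
$$
By duality, $\|g_s-g\|_2$ is at most a constant times the right side of~\eqref{eq:comm}.

Put $g^{(s)}=g*K_s*K_s$. We have $g_{s/2}\le2g_s\le4g^{(s)}$ and
$$
g^{(s)}-g^{(s/2)}=(g_s-g_{s/2})*(K_s+K_{s/2}).
$$
Since $\|K_s\|_2=(2s)^{-1/2}$, $\omega(s/2)\le C\omega(s)$ and $b(s/2)\le2b(s)$, it follows that
$$
\|g^{(s)}-g^{(s/2)}\|_\infty\le C\omega(s)\|g^{(s)}\|_\infty+Cb(s).
$$
As $\omega$ and $b$ are summable, the norms $\|g^{(s)}\|_\infty$ stay bounded, and then the continuous functions $g^{(s)}$ converge uniformly. So $g$ has a continuous version, and $g(0)=0$ by~\eqref{eq:fin}.

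Stationarity gives $g(z+\beta)\ge p_\beta(z)g(z)$ almost everywhere, and by continuity for all $z\ne0$. For $0\ne\gamma\in\Gamma$, property (G) says that $p_{-\gamma}(\gamma)>0$. Hence $g(\gamma)=0$. Since $\Gamma$ is dense, $g$ vanishes identically, a contradiction.
\end{proof}

\subsection{Proofs of the theorems}

We no longer assume (S) or (G).

\begin{Lm}\label{l:sync}
If $\delta_0$ is the only stationary probability measure of the difference chain, then the system synchronizes.
\end{Lm}

\begin{proof}
For a Feller chain on a compact space with a unique stationary probability, the empirical measures almost surely converge to it from every starting point~\cite{Br}. So the Ces\`aro means of $\|Z_j\|$ and $\varphi(Z_j)$ tend to $0$.

Fix $n$ and $\delta>0$. Let $\mathcal C_j$ be the event that the difference changes during the first $n$ steps of block $j+1$. The number of moments in this block at which the distance is at least $\delta$ does not exceed
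$$
\ell_{j+1}\Ind_{\ell_{j+1}>n}+n\Ind_{\|Z_j\|\ge\delta}+n\Ind_{\mathcal C_j}.
$$
Condition on the noise in the first $j$ blocks, except the last translation. By~\eqref{eq:cut}, the probability of $\mathcal C_j$ is then at most $n\,\#\Gamma_n\,\varphi(Z_j)$. By the law of large numbers for martingale differences, the events $\mathcal C_j$ have zero frequency. So the upper frequency of moments with distance at least $\delta$ is at most $\E\,\ell_1\Ind_{\ell_1>n}$. It remains to let $n\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:rigid}]
Part (a) is in Lemma~\ref{l:sum}. Suppose the multiplicity is unbounded. Then $\Gamma$ is infinite, so the $t_i$ are not all congruent modulo $\mathbb Q$. Let $H_0$ be the set of rational $z$ all of whose descendants are rational. It is a subgroup, closed under taking descendants. Its elements preserve the set $\{x:t(x)-t_1\in\mathbb Q/\Z\}$ up to a null set. The stabilizer of this set is a proper closed subgroup, so $H_0=\frac1m\Z/\Z$ for some $m$.

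For $z\in H_0$ we have $f(x+z)-f(x)\in H_0$ for almost all $x$, and by right continuity for all $x$. Hence $\bar f(mx)=mf(x)$ defines an interval translation map. We equip it with the image of the noise and with the same blocks.

The group $m\Gamma$ of $\bar f$ is dense. If $mz\ne0$, then $mz$ is irrational or has an irrational descendant under $\bar f$, and irrational rotations are ergodic. So $\bar f$ satisfies (S). Its multiplicity is unbounded, since fibers project into fibers at most $m$-to-one. By Lemma~\ref{l:sum} and Proposition~\ref{p:alt}, it satisfies (G). Proposition~\ref{p:div} and Lemma~\ref{l:sync} finish the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:crit}]
A difference that lies in an invariant pattern stays there. If the multiplicity is at most $M$, the images of two independent uniform points are $\delta$-close with probability at most $2\delta M^2$ at every time. So both conditions are necessary.

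Suppose both conditions hold, and let $\lambda$ be a stationary probability of the difference chain. By the preceding proof, its image under $z\mapsto mz$ is $\delta_0$, so $\lambda$ is carried by the finite set $H_0$. Let $E$ be the set of its nonzero atoms. By stationarity, descendants of atoms are atoms, and no mass flows into the absorbing state $0$. Thus $f(x+E)\subset f(x)+E$ for almost all $x$, and hence for all $x$. So $E$ is empty, and Lemma~\ref{l:sync} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
A bijection has bounded multiplicity. If $f$ commutes with $T_z$, $z\ne0$, then $\{z\}$ is an invariant pattern. In both cases there is no synchronization.

If $f$ is not a bijection, it is not injective, and two points glued by $f$ differ by an irrational number $t_i-t_j$. So the multiplicity is unbounded by Theorem~\ref{t:rigid}(a). Take $m$ from part (b). Then $t(x+1/m)-t(x)$ is always rational, and hence zero. Thus $f$ commutes with $T_{1/m}$, and in the absence of symmetry $m=1$.
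\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:meas}]
By~\eqref{eq:noise}, the motion of one point satisfies Doeblin's condition and has a stationary probability $\nu\ge c\Leb$. The measures $\nu_n=(f_{w_1}\circ\dots\circ f_{w_n})_*\nu$ form a martingale, so they almost surely converge to some $\nu_w$. Reversing the order of composition does not change the law of $\nu_n$. Hence, by synchronization, the Ces\`aro means of $\E\iint\dist\,d\nu_n\,d\nu_n$ tend to $0$, and $\nu_w$ is a Dirac measure. As $\Leb\le\nu/c$, the images of $\Leb$ have the same limit. Reversing the order again gives the second claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:high}]
If $\Gamma$ is not dense, the distance from the difference of two points to the null set $\overline\Gamma$ is preserved, and the claim is clear. Otherwise (S) holds. We show that the difference chain has a stationary probability density $\rho$ such that, started from $\Leb$, the chain almost surely enters $\{\rho>0\}$.

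If $\sum h<\infty$, this follows from Lemma~\ref{l:sum}. Otherwise (G) holds by Proposition~\ref{p:alt}. As in~\cite[Lemma~7]{GK}, the function $\varphi$ is subadditive, continuous and positive off $0$, so $\varphi(z)\ge c\|z\|$. Hence $1/\varphi\in L^q$ for some $q>1$, also when $k\ge2$. Proposition~\ref{p:cz}, applied to truncations of $1/\varphi$, gives $\int g/\varphi<\infty$. We take $\rho$ proportional to $g/\varphi$. For $\psi=\Ind_{g>0}$ the constant in~\eqref{eq:const} equals $1$. So from almost every point the accelerated chain almost surely enters $\{g>0\}$. The same holds for the difference chain, which off $\Gamma$ is a time change of it.

The law at the entrance time is absolutely continuous, since all jumps lie in the countable set $\Gamma$. It is therefore absolutely continuous with respect to $\rho\,dz$. Fix $n$. By the ergodic theorem, the frequency of indices $j$ with $\dist(Z_j,\Gamma_n)<\delta$ exists. Under the stationary law its expectation tends to $0$ with $\delta$, so by monotonicity the frequency almost surely tends to $0$. The number of moments in block $j+1$ at which the two points are $\delta$-close is at most
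$$
\ell_{j+1}\Ind_{\ell_{j+1}>n}+n\Ind_{\dist(Z_j,\Gamma_n)<\delta}.
$$
We average over $j$, let $\delta\to0$, and then let $n\to\infty$.
\end{proof}

\begin{thebibliography}{GGRT}

\bibitem[A]{A} V. A. Antonov, \emph{Modeling of processes of cyclic evolution type. Synchronization by a random signal}, Vestnik Leningrad. Univ. Mat. Mekh. Astronom. (1984), no.~2, 67--76.

\bibitem[AS]{AS} S. Armstrong, Z. Shen, \emph{Lipschitz estimates in almost-periodic homogenization}, arXiv:1409.2094.

\bibitem[Bax]{Bax} P. Baxendale, \emph{Lyapunov exponents and relative entropy for a stochastic flow of diffeomorphisms}, Probab. Theory Related Fields 81 (1989), 521--554.

\bibitem[BK]{BK} M. Boshernitzan, I. Kornfeld, \emph{Interval translation mappings}, Ergodic Theory Dynam. Systems 15 (1995), 821--832.

\bibitem[Br]{Br} L. Breiman, \emph{The strong law of large numbers for a class of Markov chains}, Ann. Math. Statist. 31 (1960), 801--803.

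\bibitem[CW]{CW} R. Coifman, G. Weiss, \emph{Transference methods in analysis}, CBMS Regional Conference Series 31, AMS, 1977.

\bibitem[CKK]{CKK} K. Culik, J. Karhum\"aki, J. Kari, \emph{A note on synchronized automata and road coloring problem}, Internat. J. Found. Comput. Sci. 13 (2002), 459--471.

\bibitem[DFS]{DFS} D. Dolgopyat, B. Fayad, M. Saprykina, \emph{Erratic behavior for 1-dimensional random walks in a Liouville quasi-periodic environment}, arXiv:1901.10709.

\bibitem[DSS]{DSS} K. Drach, L. Staresinic, S. van Strien, \emph{Topological prevalence of finite type interval translation maps}, arXiv:2605.00186.

\bibitem[F]{F} H. Furstenberg, \emph{Noncommuting random products}, Trans. Amer. Math. Soc. 108 (1963), 377--428.

\bibitem[GK]{GK} A. Gorodetski, V. Kleptsyn, \emph{Synchronization properties of random piecewise isometries}, arXiv:1408.1140.

\bibitem[GGRT]{GGRT} J. Greb\'ik, R. Greenfeld, V. Rozho\v{n}, T. Tao, \emph{Measurable tilings by abelian group actions}, arXiv:2203.01511.

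\bibitem[KN]{KN} V. Kleptsyn, M. Nalskii, \emph{Contraction of orbits in random dynamical systems on the circle}, Funct. Anal. Appl. 38 (2004), 267--282.

\bibitem[KT]{KT} H.-J. Kuo, N. Trudinger, \emph{Linear elliptic difference inequalities with random coefficients}, Math. Comp. 55 (1990), 37--53.

\bibitem[L]{L} G. Lawler, \emph{Weak convergence of a random walk in a random environment}, Comm. Math. Phys. 87 (1982), 81--87.

\bibitem[M]{M} D. Malicet, \emph{Random walks on $\mathrm{Homeo}(S^1)$}, Comm. Math. Phys. 356 (2017), 1083--1116.

\bibitem[NZ]{NZ} W. Niu, J. Zhuge, \emph{Uniform Calder\'on--Zygmund estimates in multiscale elliptic homogenization}, arXiv:2405.15149.

\bibitem[V]{V} D. Volk, \emph{Attractors of piecewise translation maps}, arXiv:1708.03780.

\end{thebibliography}

\end{document}
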